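\documentclass[a4paper,10pt,oneside]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\newtheorem{assum}{Assumption}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}

\newcommand{\fin}{\hfill$\Box$}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\wt}{\widetilde}

\title{A short proof of the characterization of moment matching based,
structure preserving approximations for linear port Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ionescu and Astolfi determined the parameter for which a moment matching model
of a linear port Hamiltonian system is equivalent to the projected port
Hamiltonian model. We prove their theorem in a few lines from the definitions.
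Sufficiency is the usual projection of the Sylvester equation. Necessity follows
from one identity, which shows that within the family the transfer function
determines the free response. No passivity theory, realization theory or
spectral condition is used, and the number of inputs is arbitrary. The same
argument proves the companion result on Markov parameters, whose statement needs
a correction.
\end{abstract}

{\bf Keywords:} Model reduction, Moment matching, Port Hamiltonian systems,
Sylvester equation, Markov parameters.

\section{Introduction}\label{intro}

A port Hamiltonian model displays how a physical system stores, exchanges and
dissipates energy. When such a model is too large for simulation or design, one
looks for a smaller one of the same form. Moment matching selects the smaller
model by interpolating the transfer function.

Krylov projections that retain the port Hamiltonian form were constructed in
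\cite{WLEK,PvdS10,GPBS}, and the link between Krylov projections and Sylvester
equations is developed in \cite{GVV}. The time-domain approach of
\cite{A10,A10b} describes instead a whole family of interpolating models,
indexed by a free matrix; see \cite{IAC} and the survey \cite{SA}. Ionescu and
Astolfi \cite{IA} connected the two constructions by solving the following
problem.

\begin{prob}\label{prob}
Fix a linear port Hamiltonian system and the interpolation data. Find all values
of the free matrix for which the interpolating model is equivalent to the
projected port Hamiltonian model.\fin
\end{prob}

Their main result, \cite[Theorem 6]{IA}, says that there is exactly one such
value and gives a formula for it. (Numbers refer to the arXiv version of
\cite{IA}.) The proof combines the Sylvester equation with its adjoint to
separate the interconnection and dissipation matrices. It then calls on an
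appendix that rests on a passivity criterion from \cite{A10}, the
Kalman--Yakubovich--Popov lemma and a theorem from \cite{PvdS09}.

A shorter proof can be assembled from the literature. Sufficiency follows by
projecting the Sylvester equation with the projector of \cite{WLEK,GPBS}, a
standard computation in this setting \cite{A10b,IAC,W}. We keep this step and
claim no novelty for it. Necessity, that is, the passage from equal transfer
functions to equal parameters, then has to be imported. One can quote the
uniqueness part of the parameterization of all interpolants in \cite{A10},
recalled in \cite[Proposition 1]{IA}. One can also combine the state-space
isomorphism theorem with the uniqueness theorem for Sylvester equations.

Our contribution is to replace these results by identity (\ref{key}) below,
which is a rearrangement of the definition of an inverse matrix. The identity
itself is familiar: it is the Laplace transform of the splitting into steady
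state and transient used in \cite{A10}, and it is related to the error
factorization of Wolf, Panzer and Lohmann \cite{WPL,W}. We have not seen it used
to solve Problem \ref{prob}. Used in this way, it makes the whole proof
self-contained and removes several hypotheses.

Section \ref{sect_prel} defines the models. Section \ref{sect_match} proves the
theorem and then treats Markov parameters. Section \ref{sect_ex} gives three
examples which mark the limits of the statements, and Section \ref{sect_concl}
concludes.

\paragraph*{Notation.} $M^*$, $M^\top$ and $\sigma(M)$ are the conjugate
transpose, the transpose and the spectrum of $M$. We write $(F,G,H)$ for the
system $\dot\xi=F\xi+Gu$, $\psi=H\xi$. Its transpose is
$(F^\top,H^\top,G^\top)$; transposition exchanges controllability and
observability and transposes the transfer function. Identities in $s$ are
identities of rational matrices. The system $(F,G,H)$ is observable if and only
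if $d=0$ is the only constant vector with $H(sI-F)^{-1}d=0$, since the
coefficients of this function at infinity are the vectors $HF^kd$.

\section{Preliminaries}\label{sect_prel}

Let $J=-J^*$, $R=R^*$ and $Q=Q^*$ be real $n\times n$ matrices and let
$B\in\mathbb R^{n\times m}$. The system to be reduced is
\begin{equation}\label{pH}
\dot x=(J-R)Qx+Bu,\qquad y=B^*Qx.
\end{equation}

\subsection{Time-domain moment matching}

Take $S,\cQ\in\mathbb C^{\nu\times\nu}$, $L\in\mathbb C^{m\times\nu}$ and
$\cR\in\mathbb C^{\nu\times m}$, and let $\Pi$ and $\Upsilon$ solve
\begin{align}
(J-R)Q\Pi+BL&=\Pi S,\label{syl}\\
\Upsilon(J-R)Q+\cR B^*Q&=\cQ\Upsilon.\label{syld}
\end{align}
Put $\phi=B^*Q\Pi$. The families of \cite{A10,A10b}, with free matrices
$G\in\mathbb C^{\nu\times m}$ and $H\in\mathbb C^{m\times\nu}$, are
\[
\Sigma_G=(S-GL,\;G,\;\phi),\qquad
\Sigma_H=(\cQ-\cR H,\;\Upsilon B,\;H).
\]
In \cite{IA} it is assumed that $m=1$, that (\ref{pH}) is minimal, that $(L,S)$
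is observable and $(\cQ,\cR)$ is controllable, and that $\sigma(S)$ and
$\sigma(\cQ)$ avoid the poles of (\ref{pH}) and of the respective models. Then
$\Pi$ and $\Upsilon$ exist and are unique, and the two families match the
moments of (\ref{pH}) at $\sigma(S)$ and at $\sigma(\cQ)$. Our proof does not
use these conditions.

\subsection{The projected port Hamiltonian models}

Following \cite[Proposition 7]{IA}, let $\Sigma_\Pi$ and $\Sigma_\Upsilon$ be
the port Hamiltonian systems
\[
(\wt A,\wt B,\wt C)=\big((\wt J-\wt R)\wt Q,\;\wt B,\;\wt B^*\wt Q\big)
\]
defined, respectively, by
\begin{align}
\wt J&=\Pi^*QJQ\Pi, & \wt R&=\Pi^*QRQ\Pi, &
\wt Q&=(\Pi^*Q\Pi)^{-1}, & \wt B&=\Pi^*QB,\label{parPi}\\
\wt J&=\Upsilon J\Upsilon^*, & \wt R&=\Upsilon R\Upsilon^*, &
\wt Q&=(\Upsilon Q^{-1}\Upsilon^*)^{-1}, & \wt B&=\Upsilon B.\label{parY}
\end{align}

\begin{assum}\label{ass}
Whenever $\Sigma_\Pi$ or $\Sigma_\Upsilon$ is considered, the inverses in its
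definition exist.
\end{assum}

This is already part of the statement in \cite{IA}, whose formulas contain the
same inverses. It holds, for instance, if $Q>0$ and $\Pi$, $\Upsilon$ have rank
$\nu$. Finally, \emph{equivalence} is defined in \cite{IA} for minimal systems,
and means equality of the transfer functions.

\section{Matching with preservation of the port Hamiltonian structure}
\label{sect_match}

\subsection{Matching at finite interpolation points}

Minimal systems are both observable and controllable, so the next result
contains \cite[Theorem 6]{IA}.

\begin{thm}\label{main}
Under Assumption \ref{ass}, set
\[
G_0=(\Pi^*Q\Pi)^{-1}\Pi^*QB,\qquad
H_0=B^*\Upsilon^*(\Upsilon Q^{-1}\Upsilon^*)^{-1}.
\]
\begin{enumerate}
\item $\Sigma_{G_0}$ is $\Sigma_\Pi$ up to a change of coordinates. Conversely,
if $\Sigma_G$ and $\Sigma_\Pi$ have the same transfer function and one of them
is observable, then $G=G_0$.
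\item $\Sigma_{H_0}$ is $\Sigma_\Upsilon$. Conversely, if $\Sigma_H$ and
$\Sigma_\Upsilon$ have the same transfer function and one of them is
controllable, then $H=H_0$.\fin
\end{enumerate}
\end{thm}

\begin{proof}
{\it Statement (1).} Let $P=\Pi^*Q\Pi=\wt Q^{-1}$, so that $\wt B=PG_0$ and
$\wt B^*=\phi$. Multiplying (\ref{syl}) on the left by $\Pi^*Q$ gives
$\wt J-\wt R=P(S-G_0L)$. Hence the change of coordinates $z=P\xi$ turns
$\Sigma_{G_0}$ into $\Sigma_\Pi$.

For the converse, put $Y_G=\phi\,(sI-S+GL)^{-1}$. The transfer function of
$\Sigma_G$ is $K_G=Y_GG$, so the equality $Y_G\,(sI-S+GL)=\phi$ reads
\begin{equation}\label{key}
Y_G\,(sI-S)=\phi-K_GL.
\end{equation}
If $K_G=K_{G_0}$, then (\ref{key}) gives $Y_G=Y_{G_0}=:Y$, and therefore
$Y\,(G-G_0)=K_G-K_{G_0}=0$. Observability of either model yields $G=G_0$.

{\it Statement (2).} Multiplying (\ref{syld}) on the right by
$Q^{-1}\Upsilon^*\wt Q$ gives $(\wt J-\wt R)\wt Q=\cQ-\cR H_0$. Since
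$\wt B=\Upsilon B$ and $\wt B^*\wt Q=H_0$, we have
$\Sigma_\Upsilon=\Sigma_{H_0}$. The converse argument above is valid for
arbitrary $S$, $L$, $\phi$ and $G_0$. Apply it to the transposed family
$(\cQ^\top-H^\top\cR^\top,\,H^\top,\,(\Upsilon B)^\top)$.
\end{proof}

This completes the proof of the main theorem of \cite{IA}. The remarks that
follow interpret it and cover other readings of the word ``equivalent''.

\begin{rem}
Start $\Sigma_G$ at rest and apply the input $Le^{St}w$. The output is
$\phi e^{St}w-\phi e^{(S-GL)t}w$, and the first term does not depend on $G$. The
input-output behaviour thus reveals the free response from every initial state
$w$; this is (\ref{key}). The impulse response is the free response from the
state $G$, so it identifies $G$ when the model is observable.\fin
\end{rem}

\begin{rem}\label{rem_nonmin}
Without observability, $K_G=K_{G_0}$ holds if and only if $Y_{G_0}(G-G_0)=0$,
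that is, the columns of $G-G_0$ are unobservable states of $\Sigma_{G_0}$.
Necessity was shown above. If $Y_{G_0}G=Y_{G_0}G_0$, then
$Y_{G_0}(sI-S+GL)=\phi$, so $Y_G=Y_{G_0}$ and $K_G=K_{G_0}$.

If equivalence is instead taken to mean similarity of realizations, then the
hypothesis $\sigma(S-GL)\cap\sigma(S)=\emptyset$ of \cite{IA} can replace
observability. Let $F_0=S-G_0L$, and let $T$ be invertible with $T(S-GL)=F_0T$
and $TG=G_0$. Then $(T-I)S=F_0(T-I)$. As $F_0$ and $S$ have disjoint spectra,
$T=I$ and $G=G_0$. Both facts pass to $\Sigma_H$ by transposition.\fin
\end{rem}

\begin{rem}\label{rem_meaning}
In \cite[Theorem 6]{IA}, equivalence to $\Sigma_\Pi$ is also described as
preservation of the port Hamiltonian structure. This is exact if the model must
carry the inherited Hamiltonian $\frac12(\Pi\xi)^*Q(\Pi\xi)=\frac12\xi^*P\xi$.
Indeed, the output equation then forces $G^*P=\phi$, which is $G=G_0$; and
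$\Sigma_{G_0}$ does carry this Hamiltonian, by the substitution $z=P\xi$. Other
members of the family may be port Hamiltonian for other Hamiltonians, see
Example \ref{ex2}.\fin
\end{rem}

\subsection{Markov parameter matching}\label{sect_markov}

For interpolation in the variable $\tau=1/s$, equations (\ref{syl}) and
(\ref{syld}) are replaced in \cite{IA} by
\begin{equation}\label{stein}
(J-R)Q\Pi S+BL=\Pi,\qquad \cQ\Upsilon(J-R)Q+\cR B^*Q=\Upsilon.
\end{equation}
Markov parameters correspond to nilpotent $S$ and $\cQ$. In this subsection
$\phi$, $P$, $\Sigma_\Pi$ and $\Sigma_\Upsilon$ are formed from solutions of
(\ref{stein}) by the same formulas as before. The right and left matching
conditions of \cite{IA} for a model $(F,G,H)$ are
\begin{align}
FTS+GL&=T, & HTS&=\phi S,\label{right}\\
\cQ TF+\cR H&=T, & \cQ TG&=\cQ\Upsilon B,\label{left}
\end{align}
with $T$ invertible. A change of coordinates in the model turns $T$ into any
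prescribed invertible matrix, so a formula for $G$ or $H$ has meaning only once
$T$ is fixed. As in the proof of \cite[Theorem 7]{IA}, we take $T=P$ in
(\ref{right}) and $T=I$ in (\ref{left}).

\begin{thm}\label{markov}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item Let $(F,G,H)$ satisfy (\ref{right}) with $T=P$, and let this model or
$\Sigma_\Pi$ be observable. The two have the same transfer function if and only
if $(F,G,H)=(\wt A,\wt B,\wt C)$. For invertible $S$ this is equivalent to
$G=\Pi^*QB$, and then $H=G^*P^{-1}$.
\item Let $(F,G,H)$ satisfy (\ref{left}) with $T=I$, and let this model or
$\Sigma_\Upsilon$ be controllable. The two have the same transfer function if
and only if $(F,G,H)=(\wt A,\wt B,\wt C)$. For invertible $\cQ$ this is
equivalent to $H=B^*\Upsilon^*\wt Q$.\fin
\end{enumerate}
\end{thm}

\begin{proof}
{\it Statement (1).} Multiplying the first equation in (\ref{stein}) on the left
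by $\Pi^*Q$ gives $\wt APS+\wt BL=P$, and $\wt CP=\phi$. So $\Sigma_\Pi$
satisfies (\ref{right}) with $T=P$. For any solution of these conditions, put
$Y=H(sI-F)^{-1}$ and $K=YG$. Multiply the first condition by $Y$ and use
$YF=sY-H$ to get
\[
YP\,(I-sS)=KL-\phi S.
\]
Thus two solutions with the same $K$ have the same $Y$. They then have the same
$H=\lim_{s\to\infty}sY$, the same $YF=sY-H$ and the same $YG=K$, so by
observability the same $F$ and $G$. The reverse implication is trivial. If $S$
is invertible, (\ref{right}) gives $H=\phi P^{-1}$ and
$F=(P-GL)S^{-1}P^{-1}$, so $G$ determines the model.

{\it Statement (2).} Multiplying the second equation in (\ref{stein}) on the
right by $Q^{-1}\Upsilon^*\wt Q$ gives $\cQ\wt A+\cR\wt C=I$. So
$\Sigma_\Upsilon$ satisfies (\ref{left}) with $T=I$. The transpose of
(\ref{left}) has the form (\ref{right}), and the same argument applies.
\end{proof}

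For invertible $S$ and $\cQ$ this is \cite[Theorem 7]{IA}, with the
normalization above. The variant there with $\bar\Pi$ is obtained by writing
$LS$ for $L$. For singular $S$ or $\cQ$, the conditions printed in \cite{IA},
which leave $F$ unspecified, are not sufficient; see Example \ref{ex3}.

\section{Illustrative examples}\label{sect_ex}

All three examples use the system (\ref{pH}) with $Q=I$ and
\[
A=J-R=\begin{bmatrix}-1&0&2\\1&-1&-1\\-2&1&-1\end{bmatrix},\qquad
B=\begin{bmatrix}1\\0\\1\end{bmatrix}.
\]
Here $R=-\frac12(A+A^*)>0$, so $A$ is Hurwitz. The controllability and
observability matrices have determinants $16$ and $-10$, so the system is
minimal.

\begin{exmp}[Observability cannot be dropped]\label{ex1}
Take the observable pair $L=[2\ \ {-1}]$,
$S=\left[\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right]$, for which
$\sigma(S)=\{0\}$. The solution $\Pi$ of (\ref{syl}) consists of the first two
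columns of the identity, so $\phi=[1\ \ 0]$ and $G_0=[1\ \ 0]^*$. For
$G=[1\ \ g]^*$ with $g$ real,
\[
S-GL=\begin{bmatrix}-1&0\\1-2g&g-1\end{bmatrix},\qquad K_G=\frac1{s+1}.
\]
Every $g\ne1$ satisfies the spectral conditions of \cite{IA} and gives the
transfer function of $\Sigma_\Pi$. The restriction to minimal models in the
definition of equivalence therefore cannot simply be deleted.\fin
\end{exmp}

\begin{exmp}[Other Hamiltonians]\label{ex2}
Take $\nu=1$, $S=0$ and $L=1$ in (\ref{syl}). Then $\Pi=[1\ \ 1\ \ 0]^*$,
$\phi=1$ and $G_0=\frac12$. For every $G>0$ the model $\Sigma_G=(-G,G,1)$ is
port Hamiltonian, with dissipation $G^2$ and Hamiltonian $\xi^2/(2G)$. Only
$G=\frac12$ gives the inherited Hamiltonian $\xi^2$.\fin
\end{exmp}

\begin{exmp}[Matching at infinity]\label{ex3}
Take $\nu=1$, $S=\cQ=0$ and $L=\cR=1$ in (\ref{stein}). Then
$\Pi=\Upsilon^*=B$, $P=2$ and $\Sigma_\Pi=\Sigma_\Upsilon=(-1,2,1)$. For every
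$F$ the minimal model $(F,2,1)$ satisfies (\ref{right}) with $T=2$ and
(\ref{left}) with $T=1$. It also has $G=\Pi^*QB$ and
$H=G^*P^{-1}=B^*\Upsilon^*\wt Q$, as required in \cite[Theorem 7]{IA}. Yet its
transfer function $2/(s-F)$ equals that of the projected model only for
$F=-1$.\fin
\end{exmp}

\section{Conclusions}\label{sect_concl}

The characterization of Ionescu and Astolfi (Theorem \ref{main}) rests on two
facts. The projected port Hamiltonian model belongs to the moment matching
family, and within that family the transfer function determines the free
response. The first takes one matrix multiplication and the second is identity
(\ref{key}). The same two facts settle matching at infinity (Theorem
\ref{markov}), where the state matrix has to be prescribed along with the input
and output matrices.

\end{document}
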